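\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of discorrelation with nilsequences]{A short proof of the discorrelation of multiplicative functions with nilsequences}
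\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of He and Wang bounds by $O(1/\log N)$ the correlation of a nilsequence with $f(Wn+b)$, where $f$ is a multiplicative function that obeys mean square bounds and is well distributed in progressions. We give a short proof based on one bilinear estimate, with no use of Vaughan's identity or of correlations of the von Mangoldt function with nilsequences. For bounded $W$ we obtain the full statement, without its restriction on the Mal'cev basis. For unbounded $W$ we show that the stated bound is false, and our proof gives a replacement that is best possible for $W\leq\log N$.
\end{abstract}

\maketitle

\section{Introduction}

Given a multiplicative function $f$ and a bounded sequence $a$ of additive origin, one expects the correlation
\[
\frac1N\sum_{n\leq N}f(n)a(n)
\]
to be small unless both are biased on arithmetic progressions. Here are some instances of this principle; as usual $e(x)=e^{2\pi ix}$.
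\begin{itemize}
\item For the M\"obius function, an arbitrary power of $\log N$ was saved by Davenport \cite{Dav} when $a(n)=e(\alpha n)$, and by Green and Tao \cite{GT12b} when $a$ is a nilsequence.
\item For $|f|\leq1$ and $a(n)=e(\alpha n)$ with $\alpha$ irrational, Daboussi showed that the correlation tends to zero (see \cite{DD}).
\item Montgomery and Vaughan \cite{MV} obtained the sharp bound $O(1/\log N)$ for $\alpha$ on the minor arcs, when $f$ is bounded at primes and in mean square. Jiang, L\"u and Wang \cite{JLW} allowed $f(p)$ to be unbounded, and Bordignon, Bortolotto and Kerr \cite{BBK} treated polynomial phases.
\end{itemize}
This paper concerns the bound $O(1/\log N)$ for nilsequences. Our terminology is that of \cite{GT12a}. We write $[N]=\{1,\dots,N\}$ and use $\E$ for averages.

\begin{definition}
A \emph{nilmanifold} $G/\Gamma$ is the quotient of a connected, simply connected nilpotent Lie group by a lattice. A \emph{filtration} $G_\bullet$ of degree at most $d$ is a chain of closed connected subgroups $G=G_0=G_1\supseteq\dots\supseteq G_{d+1}=\{\mathrm{id}\}$ with $[G_i,G_j]\subseteq G_{i+j}$. The set $\poly(\Z,G_\bullet)$ consists of the maps $g:\Z\to G$ whose $i$-fold derivatives lie in $G_i$ for every $i$, a derivative being a map $n\mapsto g(n+h)g(n)^{-1}$.

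A \emph{Mal'cev basis} $X_1,\dots,X_m$ adapted to $G_\bullet$ \cite[Definition 2.1]{GT12a} provides coordinates
\[
\psi\bigl(\exp(t_1X_1)\cdots\exp(t_mX_m)\bigr)=(t_1,\dots,t_m)
\]
in which $\Gamma$ is $\Z^m$. It is \emph{$M$-rational} if its structure constants are rationals of height at most $M$. We give $G$ the largest metric with $\dist(x,y)\leq|\psi(xy^{-1})|_\infty$, which is right invariant, and $G/\Gamma$ the quotient metric. For $F:G/\Gamma\to\C$, the norm $\norm{F}_\lip$ is $\norm{F}_\infty$ plus the Lipschitz constant of $F$. When it is finite, $F(g(n)\Gamma)$ is a \emph{nilsequence}.
\end{definition}

Frantzikinakis and Host \cite{FH} extended Daboussi's theorem to nilsequences, and Matthiesen \cite{Mat} proved quantitative estimates for a class of functions with $|f(p^k)|\leq H^k$. He and Wang \cite{HW} replaced the pointwise bounds by averaged ones. Let $N\geq3$, let $1\leq b\leq W\ll(\log N)^C$ be coprime integers, and put
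\[
E=\frac{\phi(W)}{WN}\sum_{n\in[N]}f(Wn+b).
\]
Their class $\mathcal M'$ consists of the multiplicative functions $f$ with three properties.
\begin{enumerate}
\item For every arithmetic progression $Q\subseteq[N]$ with $|Q|\geq N/(\log N)^{C'}$,
\begin{equation}\label{h-ap}
\frac{\phi(W)}{W}\bigl|\E_{n\in Q}\bigl(f(Wn+b)-E\bigr)\bigr|\ll\frac1{\log N}.
\end{equation}
\item For all $x\geq1$,
\begin{equation}\label{h-p}
\sum_{p\leq x}|f(p)|^2\log p\ll x.
\end{equation}
\item For all $x\geq1$ and all $b'\in[W]$ coprime to $W$,
\begin{gather}
\sum_{n\leq x}|f(n)|^2\ll x,\label{h-n}\\
\frac{\phi(W)}{WN}\sum_{n\in[N]}|f(Wn+b')|^2\ll1.\label{h-w}
\end{gather}
\end{enumerate}

\begin{remark}
In \cite{HW} both exponents are denoted by an unspecified constant $C$. The argument there needs $C'$ to be large in terms of $C$ and of the dimension and degree of the nilsequence, and so does ours. Some such requirement is necessary. A non-principal character of prime modulus $q\asymp(\log N)^{3/2}$ has all three properties with $W=C'=1$, and its correlation with $e(n/q)$ has size $\asymp(\log N)^{-3/4}$.
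\end{remark}

\begin{theorem}\label{main}
Let $m,d,C\geq1$, and let $C'$ be sufficiently large in terms of them. Let $G/\Gamma$ be an $m$-dimensional nilmanifold with a filtration $G_\bullet$ of degree $d$ and any adapted Mal'cev basis. For all $f\in\mathcal M'$, $g\in\poly(\Z,G_\bullet)$ and Lipschitz $F:G/\Gamma\to\C$,
\begin{equation}\label{goal}
\frac{\phi(W)}{WN}\sum_{n\in[N]}\bigl(f(Wn+b)-E\bigr)F(g(n)\Gamma)\ll\norm{F}_\lip\frac{\kappa}{\log N},
\end{equation}
where
\[
\kappa=\min\bigl\{\phi(W)^{1/2},\ (\log N\log 2W)^{1/2}\bigr\}.
\]
The implied constant depends only on $m$, $d$, $C$ and the implied constants in the hypotheses.
\end{theorem}

For bounded $W$ this contains the main theorem of He and Wang \cite[Theorem 1.3]{HW}, which assumes in addition that the basis is $(\log N)$-rational. They state the bound without the factor $\kappa$ for all $W\ll(\log N)^C$. We do not prove that assertion for unbounded $W$, because it is false.

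\begin{theorem}\label{sharp}
Let $W=W(N)$ be any integer-valued function with $1\leq W\leq\log N$, and let $b=1$. There is a multiplicative function $f$ which, for every fixed $C'$, satisfies \eqref{h-ap}--\eqref{h-w} uniformly in $N\geq3$, and for which
\[
\frac{\phi(W)}{WN}\Bigl|\sum_{n\in[N]}\bigl(f(Wn+1)-E\bigr)e(\sqrt2\,Wn)\Bigr|\gg\frac{\phi(W)^{1/2}}{\log N}
\]
for infinitely many $N$.
\end{theorem}

Thus \eqref{goal} is best possible throughout the range $W\leq\log N$. In the whole range $W\ll(\log N)^C$ it still gives decay of order $(\log\log N/\log N)^{1/2}$.

\subsection*{Coefficients of automorphic $L$-functions}
The two applications in \cite{HW} concern $\lambda_\pi(n)$ and $\mu(n)\lambda_\pi(n)$, where $\pi$ is a cuspidal automorphic representation. Both are deduced in \cite[Section 6]{HW} from the case $W=1$, in which $\kappa\leq1$. Theorem \ref{main} therefore supplies all that those deductions use, and Theorem \ref{sharp} does not affect them.

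\subsection*{Relation to earlier proofs}
The arguments of \cite{Mat} and \cite{HW} follow \cite{MV} in passing to a sum over products $pk$, and then split according to the size of the prime $p$. For small $p$ they apply the Cauchy--Schwarz inequality and sum over $k$. For large $p$ they sum over $p$ instead, and must correlate the von Mangoldt function with nilsequences. In \cite[Section 5.2]{HW} this takes a second equidistribution statement for product sequences, Vaughan's identity, and a further round of Type I and Type II estimates.

We dispense with that second half: one lemma, in which we always sum over $k$, covers both ranges. The first half also becomes shorter. Congruence conditions are absorbed into the coefficients before the Cauchy--Schwarz inequality is applied, which removes the induction on polynomial coefficients in \cite[Lemma 5.2]{HW}. We never estimate $f$ at higher prime powers, and we use \eqref{h-w} only for $b'=b$.

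Several ingredients are borrowed. The logarithmic weight in Section \ref{sec-mv} is due to Montgomery and Vaughan, and Theorem \ref{sharp} concentrates their extremal example \cite[Section 7]{MV} on one residue class. The partition in Section \ref{sec-red} and the argument of Section \ref{sec-bil} follow Green and Tao \cite[Sections 2 and 3]{GT12b}. The use of a Waring-type theorem for primes at that point is Matthiesen's \cite[Lemma 8.4]{Mat}, and is also an input to \cite{HW}. Lifting to a free nilpotent group is a standard device (compare \cite{GTZ}), and the commutator computation in Lemma \ref{lift} is a case of the ball--box theorem \cite{NSW}. What we add is the comparison of a nilsequence with its shifts at all scales at once, and the use of the lift to remove the dependence on the basis.

\section{Preliminaries and Plan of the Proof}

\subsection{Preliminaries}
We write $p\sim P$ for $P<p\leq2P$, and $\norm{\theta}$ for the distance from $\theta$ to $\Z$. Every nilmanifold comes with a filtration and an adapted Mal'cev basis. We recall from \cite[Section 6]{GT12a} that $\poly(\Z,G_\bullet)$ is a group, that it is preserved by substitutions $n\mapsto pn+h$, and that the coordinates of its members are polynomials of degree at most that of $G_\bullet$.

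The sequence $(g(n)\Gamma)_{n\in[X]}$ is \emph{$\delta$-equidistributed} if
\[
\Bigl|\E_{n\in Q}F(g(n)\Gamma)-\int_{G/\Gamma}F\Bigr|\leq\delta\norm{F}_\lip
\]
for all Lipschitz $F$ and $Q=[X]$. It is \emph{totally $\delta$-equidistributed} if this holds for all progressions $Q\subseteq[X]$ with $|Q|\geq\delta X$. A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R/\Z$ that vanishes on $\Gamma$. It has the form $\eta(x)=v\cdot\psi(x)$ for an integer vector $v$, and we put $|\eta|=|v|_\infty$. If $\eta\neq0$, then $e(\eta)$ is a function on $G/\Gamma$ of mean zero and Lipschitz norm $O(|\eta|)$.

We quote the same two results of Green and Tao as \cite{HW} does. Neither involves primes or bilinear sums.

\begin{proposition}[Factorization]\label{fact}
Fix a nilmanifold $G/\Gamma$ and $A\geq1$. Let $R\geq2$, $X\in\N$, $g\in\poly(\Z,G_\bullet)$ and $\norm{F}_\lip\leq R$. There are integers $R\leq M\leq R^{O(1)}$ and $1\leq q'\leq M$, the exponent depending only on the fixed data, such that for each $n_0\in[X]$ we have
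\[
|F(g(n)\Gamma)-F_0(g_0(n)\Delta)|\leq M\frac{|n-n_0|}{X}\qquad(n\in[X],\ n\equiv n_0\bmod q').
\]
Here $H/\Delta$, $g_0$ and $F_0$ depend on $n_0$, and:
\begin{enumerate}
\item $H/\Delta$ is a nilmanifold with an $M$-rational basis, whose dimension and degree are at most those of $G/\Gamma$;
\item $g_0\in\poly(\Z,H_\bullet)$, and $(g_0(n)\Delta)_{n\in[X]}$ is totally $M^{-A}$-equidistributed;
\item $F_0:H/\Delta\to\C$ satisfies $\norm{F_0}_\infty\leq\norm{F}_\infty$ and $\norm{F_0}_\lip\leq M$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is \cite[Theorem 1.19]{GT12a} in the form derived in \cite[Section 2]{GT12b}. That theorem writes $g=\eps g'\gamma$, where $\eps$ is $(M_1,X)$-smooth, $g'$ is totally $M_1^{-A_1}$-equidistributed in a subgroup $G'$, and $\gamma\Gamma$ has period $q'\leq M_1$. Here $A_1$ is at our disposal and $R\leq M_1\leq R^{O_{A_1}(1)}$. Let $\gamma_0$ represent $\gamma(n_0)\Gamma$ and have coordinates in $[0,1)$. Take
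\[
H=\gamma_0^{-1}G'\gamma_0,\quad\Delta=H\cap\Gamma,\quad g_0=\gamma_0^{-1}g'\gamma_0,\quad F_0(x\Delta)=F(\eps(n_0)\gamma_0x\Gamma).
\]
Smoothness bounds the error by $RM_1|n-n_0|/X$. The Claim in \cite[Section 2]{GT12b} bounds the rationality and the Lipschitz norm by $M_1^{O(1)}$, and gives total $M_1^{-cA_1+O(1)}$-equidistribution, with $c>0$ and the $O(1)$ independent of $A_1$. Let $M$ be a suitable fixed power of $M_1$ and take $A_1$ large.
\end{proof}

\begin{proposition}[Quantitative Leibman theorem]\label{leib}
Let $0<\delta<1/2$, and let $G/\Gamma$ have degree at most $D$ and a $\delta^{-1}$-rational basis. If $g\in\poly(\Z,G_\bullet)$ and $(g(n)\Gamma)_{n\in[Y]}$ is not $\delta$-equidistributed, then there is a horizontal character with $0<|\eta|\leq\delta^{-O(1)}$ such that, whenever $\eta(g(n))\equiv\sum_{j=0}^D\alpha_jn^j\pmod 1$,
\[
\norm{D!\,\alpha_j}\leq\delta^{-O(1)}Y^{-j}\qquad(1\leq j\leq D).
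\]
The exponents depend only on $D$ and $\dim G$.
\end{proposition}

This is \cite[Theorem 2.9]{GT12a}. The factor $D!$ comes from expanding binomial coefficients into monomials.

On the primes we use the estimates of Chebyshev and Mertens, the Brun--Titchmarsh inequality
\begin{equation}\label{bt}
\sum_{p\leq x,\ p\equiv r\bmod W}\log p\ll\frac{x}{\phi(W)}\qquad(x\geq W^2,\ (r,W)=1),
\end{equation}
and the upper bound in Hua's theorem on the Waring--Goldbach problem \cite{Hua} (see also \cite[Theorem 3]{KT}). The latter says that for each $j\geq1$ there is $s=s(j)$ with
\begin{equation}\label{hua}
\#\{(p_1,\dots,p_s):p_1^j+\dots+p_s^j=l\}\ll_j\frac{l^{s/j-1}}{(\log l)^s}\qquad(l\geq2).
\end{equation}
It enters through the following form of Vinogradov's recurrence lemma.

\begin{lemma}\label{rec}
Let $j\geq1$, $s=s(j)$, $P\geq2$ and $\sigma>0$, and let $\mathcal S$ be a set of at least $\max(2,\sigma P/\log P)$ primes $p\sim P$. Suppose that the numbers $\theta p^j$ with $p\in\mathcal S$ lie modulo $1$ in an arc of length $\eps\leq c_j\sigma^s$, where $c_j>0$ is small enough. Then there is an integer $1\leq t\ll_j\sigma^{-s}$ with $\norm{t\theta}\ll_j\sigma^{-2s}\eps P^{-j}$.
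\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of sums $p_1^j+\dots+p_s^j$ with all $p_i\in\mathcal S$. These sums are at most $Y=s(2P)^j$, and \eqref{hua} gives $\rho:=|\mathcal L|/Y\gg\sigma^s$. The numbers $\theta l$ with $l\in\mathcal L$ lie in an arc of length $\eps'=s\eps\leq\rho/4$. Since $|\mathcal L|\geq2$, two elements of $\mathcal L$ differ by some $1\leq t\leq2/\rho$, and so $\beta:=\norm{t\theta}\leq\eps'$.

We may assume $\beta>0$. As $l\leq Y$ runs through a class modulo $t$, the point $\theta l$ moves round the circle in steps of length $\beta$. It passes through the arc at most $\beta Y/t+2$ times, with at most $2\eps'/\beta$ terms each time. Hence
\[
\rho Y\leq t\Bigl(\frac{\beta Y}t+2\Bigr)\frac{2\eps'}\beta\leq\frac{\rho Y}2+\frac{4t\eps'}\beta,
\]
which gives $\beta\leq8t\eps'/(\rho Y)$.
\end{proof}

\subsection{Idea of the argument}
Let $a$ denote the nilsequence. By \eqref{h-ap}, the function $f-E$ has small correlation with the average of the shifts $a(\cdot+h)$ over a long progression of $h$. So it suffices to show that $f$ has small correlation with each difference $a-a(\cdot+h)$.

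This leads to bilinear sums over $pk\leq X$ with $p\sim P$. For any $R$, factorization splits $a$ into a locally periodic part and an equidistributed part. Differencing removes the first, provided that $h$ is a multiple of the period. The second has bilinear sums that save a factor $R$ as soon as $P$ and $X/P$ both exceed $R^{O(1)}$. No logarithm is lost here, so $R$ may be as small as a constant.

We then let $R$ grow with $\min(P,X/P)$, and the savings become summable over all dyadic $P$. It is enough to use a doubly exponential sequence of values of $R$. The product of the corresponding periods is then only a power of $\log N$, so one progression of shifts serves every $P$.

The saving does have to depend on $P$. When $P$ is bounded, the pairs $p=p'$ are a positive proportion of all pairs and show no cancellation. This case is not excluded in the statement of \cite[Lemma 5.2]{HW}.

\section{Reducing to Equidistributed Nilsequences}\label{sec-red}

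In proving Theorem \ref{main} we may assume that $F$ is real and $\norm{F}_\lip\leq1$. We may also assume that $N$ is large, since \eqref{h-w} handles bounded $N$. Put
\[
X=WN+b,\qquad\cA=\{Wn+b:n\in[N]\},\qquad V=X/\phi(W).
\]
Define $a(Wn+b)=F(g(n)\Gamma)$ for $n\in[N]$, and let $a$ vanish outside $\cA$. Our goal becomes
\begin{equation}\label{goal2}
\sum_{n\in\cA}(f(n)-E)a(n)\ll\frac{\kappa V}{\log N}.
\end{equation}

We first move to a nilmanifold that depends only on $m$ and $d$.

\begin{lemma}\label{lift}
There are a nilmanifold $\wt G/\wt\Gamma$, with filtration and basis depending only on $m$ and $d$, and a sequence $\wt g\in\poly(\Z,\wt G_\bullet)$ with the following property. For each $R\geq2$ there is a function $F_R$ with $\norm{F_R}_\infty\leq1$, $\norm{F_R}_\lip\leq R^{d+1}$ and
\[
a(n)=F_R(\wt g(n)\wt\Gamma)+O(1/R)\qquad(n\in\cA).
\]
\end{lemma}

\begin{proof}
Let $\wt G$ be the simply connected group whose Lie algebra is free $d$-step nilpotent on $Y_1,\dots,Y_m$, and let $\wt\Gamma$ be the lattice generated by the $\exp Y_i$. Write $\wt G^{(1)}\supseteq\wt G^{(2)}\supseteq\cdots$ for the lower central series. Set $\wt G_j=\wt G^{(\lceil j/d\rceil)}$ for $j\geq1$, and fix a Mal'cev basis adapted to this filtration.

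The assignment $Y_i\mapsto X_i$ defines a homomorphism $\wt G\to G$ taking $\wt\Gamma$ into $\Gamma$. So $F$ pulls back to a function $\wt F$ on $\wt G/\wt\Gamma$, and
\begin{equation}\label{gen}
|\wt F(\exp(tY_i)y)-\wt F(y)|\leq|t|\qquad(t\in\R,\ y\in\wt G/\wt\Gamma).
\end{equation}
Write the coordinates of $g(n)$ as $t_i(Wn+b)$, with real polynomials $t_i$ of degree at most $d$, and put $\wt g(n)=\exp(t_1(n)Y_1)\cdots\exp(t_m(n)Y_m)$. Each factor lies in $\poly(\Z,\wt G_\bullet)$ because $\wt G_d=\wt G$, and hence so does $\wt g$. On $\cA$ we have $a(n)=\wt F(\wt g(n)\wt\Gamma)$.

We claim that any $x\in\wt G$ with $\log x=O(\eps)$, where $\eps\leq1$, is a product of $O(1)$ elements $\exp(tY_i)$ with $t\ll\eps^{1/d}$. Let $Y$ be a bracket of length $r$ in the generators, and let $\tau\ll\eps$. Form the corresponding group commutator of elements $\exp(\pm|\tau|^{1/r}Y_i)$. By the Baker--Campbell--Hausdorff formula, for suitable signs it equals $\exp(\tau Y)$ modulo $\wt G^{(r+1)}$, and its logarithm is $O(\eps)$. So if $x\in\wt G^{(r)}$, dividing $x$ by $O(1)$ such commutators moves it into $\wt G^{(r+1)}$ and preserves the bound $\log x=O(\eps)$. Doing this for $r=1,\dots,d$ proves the claim.

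On the fixed group $\wt G$, the bound $\dist(x,\mathrm{id})\ll\eps$ implies $\log x=O(\eps)$, by \cite[Lemma A.4]{GT12a}. The claim and \eqref{gen} therefore give $|\wt F(y)-\wt F(z)|\ll\dist(y,z)^{1/d}$. Now put
\[
F_R(y)=\inf_z\bigl(\wt F(z)+R^d\,\dist(y,z)\bigr).
\]
This function is bounded by $1$ and has Lipschitz constant at most $R^d$. Only points with $\dist(y,z)\leq2R^{-d}$ affect the infimum, so $F_R=\wt F+O(1/R)$.
\end{proof}

For $c:\N\to\C$ and $2\leq P\leq X$ we define the seminorm
\[
\norm{c}_P=\frac1X\sup_{u,v}\Bigl|\sum_{p\sim P}\sum_{k\leq X/p}u_pv_k\,c(pk)\log p\Bigr|,
\]
where $\sum_{p\sim P}|u_p|^2\log p\leq P$ and $\sum_{k\leq X/P}|v_k|^2\leq X/P$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{triv}
\norm{c}_P^2\leq\frac1X\sum_{p\sim P}\sum_{k\leq X/p}|c(pk)|^2\log p\ll\norm{c}_\infty^2.
\end{equation}
Write $T^hc(n)=c(n+h)$. The next lemma is our one estimate that exploits cancellation in these sums. It is proved in Section \ref{sec-bil}.

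\begin{lemma}\label{bil}
For each $D\geq1$ there is $A\geq4$ with the following property. Let $M\geq2$, and let $H/\Delta$ have an $M$-rational basis and dimension and degree at most $D$. Let $g_0\in\poly(\Z,H_\bullet)$ be such that $(g_0(n)\Delta)_{n\in[X]}$ is totally $M^{-A}$-equidistributed, and let $\int_{H/\Delta}F_0=0$. Let $Q\subseteq[X]$ be a progression of common difference at most $M^2$. Then $c(n)=1_Q(n)F_0(g_0(n)\Delta)$ satisfies
\[
\norm{T^hc}_P\ll M^{-5}\norm{F_0}_\lip\qquad(0\leq h\leq X/2,\ \ M^A\leq P\leq X/M^A).
\]
\end{lemma}

Differencing extends this to an arbitrary nilsequence.

\begin{proposition}\label{shift}
There is $B=B(m,d)\geq2$ such that, for each $R\geq2W$, some positive multiple $q\leq R^B$ of $W$ satisfies
\[
\norm{a-T^ha}_P\ll1/R\qquad(q\mid h,\ \ 0\leq h\leq X/R^B,\ \ R^B\leq P\leq X/R^B).
\]
\end{proposition}

\begin{proof}
Take $A$ from Lemma \ref{bil}, where $D$ bounds the dimension and degree of $\wt G/\wt\Gamma$. Apply Proposition \ref{fact} to $\wt g$ and $F_R$, with $R^{d+1}$ in place of $R$, to obtain $M$ and $q'$. Put $q=Wq'\leq M^2$. Since $M\leq R^{O(1)}$, we can fix $B=B(m,d)$ so that $M^A\leq R^B$.

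Cut $(b,X]$ into $M^2$ intervals of equal length. These intervals and the classes modulo $q$ divide $\cA$ into at most $M^3$ progressions $Q$. On each of them, choose $n_0\in Q$ in Proposition \ref{fact}. The error there is at most $1/M\leq1/R$. Separating each $F_0$ into its mean and a function of mean zero, we get
\[
a=a^\sharp+\sum_Qc_Q+O(1/R).
\]
Here $a^\sharp$ is bounded by $1$, constant on each $Q$ and zero outside $\cA$. Each $c_Q$ is as in Lemma \ref{bil}, with Lipschitz norm at most $2M$.

The $c_Q$ and their shifts contribute $O(M^3\cdot M^{-5}\cdot M)=O(1/R)$ to $\norm{a-T^ha}_P$. So does the error term, by \eqref{triv}. Finally, as $q\mid h$, we have $a^\sharp(n)=a^\sharp(n+h)$ unless $[n,n+h]$ contains an endpoint of one of the intervals. This happens for $O(M^2(h/P+1))$ multiples $n$ of a given $p\sim P$. By \eqref{triv},
\[
\norm{a^\sharp-T^ha^\sharp}_P^2\ll M^2(h+P)/X\ll M^{2-A}\leq R^{-2}.\qedhere
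\]
\end{proof}

\section{Applying the Identity of Montgomery and Vaughan}\label{sec-mv}

Put $Z=(2W)^B$, and let $\mathcal D$ be the set of numbers $P=2^lZ$ with $l\geq0$ and $P\leq X/Z$. Note that $N\leq V$ and $\log Z\ll\kappa$, and that \eqref{h-w} gives $\sum_{n\in\cA}|f(n)|^2\ll V$.

\begin{lemma}\label{mv}
If $c$ is supported on $\cA$ and $|c|\leq2$, then
\[
\Bigl|\sum_nf(n)c(n)\Bigr|\log X\ll X\sum_{P\in\mathcal D}\norm{c}_P+\kappa V.
\]
\end{lemma}

\begin{proof}
Let $w(n)=\log X-\sum_{p\,\|\,n,\ p>Z}\log p$. By multiplicativity,
\begin{equation}\label{id}
\log X\sum_nf(n)c(n)=\sum_{p>Z}\sum_{p\nmid k}f(p)f(k)c(pk)\log p+\sum_nf(n)c(n)w(n).
\end{equation}

\emph{The last sum.} We have $0\leq w(n)\leq\log(X/n)+2\sum'_{r\mid n}\Lambda(r)$, where the dash means that primes $r>Z$ are omitted. At most $N/l+1$ elements of $\cA$ are divisible by any given $l$, so
\[
\sum_{n\in\cA}w(n)^2\ll N+\sideset{}{'}\sum_{[r,r']\leq X}\Lambda(r)\Lambda(r')\Bigl(\frac N{[r,r']}+1\Bigr)\ll N\log^2Z.
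\]
Here the terms $N/[r,r']$ are summed by Mertens' estimate. The terms $1$ contribute $O(Z^2X^{1/2}\log^2X)$, because $[r,r']$ is a squarefull number times an integer at most $Z^2$. By the Cauchy--Schwarz inequality, the last sum in \eqref{id} is $O(V\log Z)$.

\emph{The double sum.} By \eqref{h-p} and \eqref{h-n}, dropping the condition $p\nmid k$ costs
\[
\ll\sum_{p>Z}|f(p)|\log p\,\Bigl(\frac Xp\Bigr)^{1/2}\Bigl(\frac X{p^2}\Bigr)^{1/2}\ll XZ^{-1/2}\leq V.
\]
By the same two hypotheses, each range $p\sim P$ with $P\in\mathcal D$ then contributes $O(X\norm{c}_P)$. The primes not yet covered exceed $X/Z$, and they contribute at most $2U$, where
\[
U=\sum_{k<Z}\ \sum_{p>X/Z,\ pk\in\cA}|f(p)f(k)|\log p.
\]
For bounded $W$ we have $U\ll V$ at once from \eqref{h-p}, and the proof is complete.

In general we bound $U$ in two ways. In a range $K\leq k<2K$, each $p$ occurs with at most $K/W+1$ values of $k$. By the Cauchy--Schwarz inequality, \eqref{h-p}, \eqref{h-n} and \eqref{bt}, this range contributes
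\[
\ll\Bigl(\frac XK\Bigl(\frac KW+1\Bigr)\Bigr)^{1/2}\Bigl(K\cdot\frac X{K\phi(W)}\Bigr)^{1/2}=V\phi(W)^{1/2}\Bigl(\frac1W+\frac1K\Bigr)^{1/2}.
\]
Summing over the $O(\log2W)$ powers of two $K<Z$ gives $U\ll V\phi(W)^{1/2}$. On the other hand, $X/Z>X^{1/2}$, so the products $pk$ in $U$ are distinct and $f(p)f(k)=f(pk)$. By \eqref{bt} again,
\[
U^2\leq\sum_{n\in\cA}|f(n)|^2\sum_{k<Z}\ \sum_{p:\,pk\in\cA}\log^2p\ll V^2\log X\log Z.
\]
Thus $U\ll\kappa V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_i=(2W)^{2^i}$, and let $I\geq0$ be least with $R_I\geq W\log X$. Then $R_I\leq(W\log X)^2$. Let $q_i$ be the modulus that Proposition \ref{shift} gives for $R_i$, and put
\[
q=q_0q_1\cdots q_I\leq R_I^{2B},\qquad L=\lfloor X/R_I^{3B}\rfloor.
\]
Then $Lq\leq X/R_I^B\leq X/\log^2X$. Also $L\geq N/(\log N)^{C'}$ if $C'\geq6B(C+1)+1$.

Let $h\in\{q,2q,\dots,Lq\}$. For each $P\in\mathcal D$, apply Proposition \ref{shift} with the largest $i\leq I$ such that $R_i^B\leq\min(P,X/P)$. Such an $i$ exists because $R_0^B=Z$. An index $i<I$ is used only when $\min(P,X/P)<R_i^{2B}$, hence $O(\log R_i)$ times. Therefore
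\[
\sum_{P\in\mathcal D}\norm{a-T^ha}_P\ll\sum_{i<I}\frac{\log R_i}{R_i}+\frac{\log X}{R_I}\ll\frac{\log2W}W.
\]
The function $c=1_{\cA}(a-T^ha)$ differs from $a-T^ha$ only at $n=b$, which these seminorms do not see. So Lemma \ref{mv} gives $\sum_nf(n)c(n)\ll\kappa V/\log N$. Moreover $E\ll1$ by \eqref{h-w}, and $\sum_nc(n)$ telescopes to $O(h/W)$. With $f_0=(f-E)1_{\cA}$, averaging over $h$ now yields
\[
\sum_{n\in\cA}f_0(n)a(n)=\sum_{n\in\cA}a(n)\,\E_{l\in[L]}f_0(n-lq)+O\Bigl(\frac{\kappa V}{\log N}\Bigr).
\]
If $n>b+Lq$, the inner average is over a progression of length $L$ in $\cA$, so it is $O(V/(N\log N))$ by \eqref{h-ap}. The remaining $n$ contribute at most
\[
\sum_{n\leq b+Lq}|f_0(n)|\ll(VLq/W)^{1/2}\ll V/\log N.
\]
This proves \eqref{goal2}.
\end{proof}

\section{Bilinear Sums of Equidistributed Nilsequences}\label{sec-bil}

\begin{proof}[Proof of Lemma \ref{bil}]
Normalize $\norm{F_0}_\lip=1$, and put
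\[
\xi(n)=F_0(g_0(n+h)\Delta),\qquad K=X/P,\qquad\delta=M^{-9}.
\]
Exponents written $O(1)$ in this proof depend on $D$ but not on $A$.

The condition $pk+h\in Q$ confines $pk$ to an interval and to a residue class of modulus at most $M^2$. The indicator of the class is a sum of at most $M^4$ products of a condition on $p$ and a condition on $k$, and these can be absorbed into $u_p$ and $v_k$. The interval is a difference of two initial segments. So it suffices to show that $\norm{1_{[x]}\xi}_P\ll\delta$ for all $x\leq X$.

Applying the Cauchy--Schwarz inequality in $k$, and then in the pair $(p,p')$, we obtain
\[
\norm{1_{[x]}\xi}_P^4\leq\frac1{X^2}\sum_{p,p'\sim P}|S(p,p')|^2\log p\log p',\qquad S(p,p')=\sum_{k\leq x/\max(p,p')}\xi(pk)\overline{\xi(p'k)}.
\]
We always have $|S(p,p')|\leq K$. Call a pair \emph{bad} if $|S(p,p')|>\delta^2K$. We are done unless there are more than $\delta^4(P/\log P)^2$ bad pairs, so suppose that there are.

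Interleaving two copies of the basis of $H/\Delta$ gives an $M$-rational basis of $(H/\Delta)^2$ for which the two projections do not increase distances. Hence $F_0\otimes\overline{F_0}$ has Lipschitz norm at most $1$, and it has mean zero. For a bad pair, the length $Y$ of the sum $S(p,p')$ lies between $\delta^2K$ and $K$, and the sequence
\[
\bigl(g_0(pk+h)\Delta,\ g_0(p'k+h)\Delta\bigr)_{k\in[Y]}
\]
is not $\delta^2$-equidistributed. Proposition \ref{leib} gives horizontal characters $\eta,\eta'$ of $H/\Delta$, of size at most $M^{O(1)}$ and not both zero, such that
\begin{equation}\label{coef}
\norm{D!\,(\alpha_jp^j+\alpha_j'p'^j)}\leq M^{O(1)}K^{-j}\qquad(1\leq j\leq D).
\end{equation}
Here $\sum_j\alpha_jn^j$ and $\sum_j\alpha_j'n^j$ are real polynomials representing $\eta(g_0(n+h))$ and $\eta'(g_0(n+h))$, chosen once for each character.

By the pigeonhole principle, one choice of $(\eta,\eta')$ serves at least $M^{-O(1)}(P/\log P)^2$ pairs. By symmetry we may assume $\eta\neq0$. Fixing a popular value of $p'$, we find a set $\mathcal S$ of at least $M^{-O(1)}P/\log P$ primes $p$ that satisfy \eqref{coef}. For each $j$, the numbers $D!\,\alpha_jp^j$ with $p\in\mathcal S$ thus lie in an arc of length $M^{O(1)}K^{-j}$.

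If $A$ is large, then $P\geq M^A$ ensures that $|\mathcal S|\geq2$, and $K\geq M^A$ ensures that these arcs are short enough for Lemma \ref{rec}. Apply that lemma for each $j$, and let $t$ be $D!$ times the product of the resulting integers. Then
\[
1\leq t\leq M^{O(1)},\qquad\norm{t\alpha_j}\leq M^{O(1)}(KP)^{-j}=M^{O(1)}X^{-j}\quad(1\leq j\leq D).
\]
It follows that
\[
e\bigl(t\eta(g_0(n+h))\bigr)=e(t\alpha_0)+O(M^{O(1)-A})\qquad(1\leq n\leq\lceil M^{-A}X\rceil).
\]
These values of $n+h$ lie in $[X]$. As $t\eta\neq0$, total equidistribution shows that the average of the left side over this range is $O(M^{O(1)-A})$. For large $A$ this is a contradiction.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Theorem \ref{sharp}}

This section is independent of the preceding ones. We first note that every arithmetic progression $Q\subseteq[x]$ satisfies
\begin{equation}\label{vin}
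\sum_{p\in Q}e(\sqrt2\,p)\ll x^{9/10}.
\end{equation}
This is trivial if the common difference $q$ exceeds $x^{1/10}$. Otherwise it suffices to bound the sums $\sum_{p\leq x'}e(\theta p)$ with $x'\leq x$ and $\theta=\sqrt2+l/q$. Choose a reduced fraction $r/t$ with $t\leq x^{1/2}$ and $|t\theta-r|\leq x^{-1/2}$. Then $1/(qt)\ll\norm{qt\sqrt2}\leq qx^{-1/2}$, so $t\gg x^{3/10}$. Vinogradov's bound $O((xt^{-1/2}+x^{4/5}+(xt)^{1/2})\log^4x)$ for these sums \cite[Chapter 25]{DavB} gives \eqref{vin}.

\emph{The construction.} Take a rapidly increasing sequence $N_i$, and put $W_i=W(N_i)$ and $X_i=W_iN_i+1$. Let
\[
\mathcal P_i=\{p\in(X_i/2,X_i]:p\equiv1\bmod W_i\}.
\]
If $N_1$ is large, the Siegel--Walfisz theorem gives $|\mathcal P_i|\asymp X_i/(\phi(W_i)\log X_i)$. Let $f$ be the multiplicative function supported on squarefree integers with
\[
f(p)=\phi(W_i)^{1/2}e(-\sqrt2\,p)\qquad(p\in\mathcal P_i),
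\]
and with $f(p)=0$ at all other primes. We choose the sequence so that $X_{i+1}\geq X_i^2$ and $\prod_{p\leq X_i}(1+|f(p)|)\leq N_{i+1}^{1/2}$.

\emph{The mean square bounds.} We have $\sum_{p\in\mathcal P_i}|f(p)|^2\log p\ll X_i$. This gives \eqref{h-p}, and shows that $\sum_p|f(p)|^2/p$ converges. Hence $\sum_k|f(k)|^2/k$ converges too, and
\[
\sum_{n\leq x}|f(n)|^2\log n\leq\sum_{k\leq x}|f(k)|^2\sum_{p\leq x/k}|f(p)|^2\log p\ll x.
\]
So $\sum_{n\leq x}|f(n)|^2\ll x/\log2x$. This implies \eqref{h-n}, and also \eqref{h-w} because $\phi(W)\leq\log N$.

\emph{Distribution in progressions.} Let $Q\subseteq[x]$ be any progression, with $x\geq3$, and let $y=\exp(\sqrt{\log x})$. Only $O(xy^{-1/2})$ integers up to $x$ have no prime factor above $y$ \cite[Theorem III.5.1]{Ten}. By \eqref{h-n} they contribute $O(xy^{-1/4})$ to $\sum_{n\in Q}f(n)$.

Write any other $n$ in the support of $f$ as $kp$, where $p\in\mathcal P_i$ is its largest prime factor. Then $X_i>y$ and $k\leq2x/X_i$. For fixed $i$ and $k$, the admissible $p$ are the primes of a progression in $[X_i]$. By \eqref{vin} and \eqref{h-n},
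\[
\sum_{n\in Q}f(n)\ll xy^{-1/4}+\sum_{i:\,X_i>y}\frac x{X_i}\,W_i^{1/2}X_i^{9/10}\ll xy^{-1/11}.
\]
Taking $x=WN+1$, we see that $E\ll(\log N)^{-2}$ and that \eqref{h-ap} holds for every fixed $C'$.

\emph{The correlation.} Take $N=N_i$ and $W=W_i$. An integer up to $X_i$ in the support of $f$ is either a prime in $\mathcal P_i$ or a product of primes from the earlier sets. Therefore
\[
\sum_{n\in[N]}f(Wn+1)\,e\bigl(\sqrt2(Wn+1)\bigr)=\phi(W)^{1/2}|\mathcal P_i|+O(N^{1/2}).
\]
After multiplication by $\phi(W)/(WN)$, the right side has size $\asymp\phi(W)^{1/2}/\log N$. Subtracting $E$ from $f$ changes this by $O((\log N)^{-2})$, and the theorem follows.\qed

\begin{remark}
It would not help to require \eqref{h-w} also for all shorter sums with the same modulus. If $W(N)\to\infty$, we may take $W_i$ larger than the product of all the primes in the earlier sets. Then $f$ vanishes on $(W_i,X_i/2]$, and at $N=N_i$ the stronger requirement follows from \eqref{h-w}.
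\end{remark}

\end{document}
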